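\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\adp}{\mathsf{AD}^+}
\newcommand{\ad}{\mathsf{AD}}
\newcommand{\adr}{\mathsf{AD}_{\mathbb R}}
\newcommand{\hpc}{\mathsf{HPC}}
\newcommand{\hd}{\mathrm{HOD}}
\newcommand{\meas}{\mathrm{meas}}
\newcommand{\cf}{\mathop{\mathrm{cof}}\nolimits}
\newcommand{\ran}{\mathop{\mathrm{ran}}\nolimits}
\newcommand{\conc}{{}^\smallfrown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Suslin cardinals and the number of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Our base theory is $\mathsf{ZF}+\adp$. Reals are elements of
$\omega^\omega$, pointclasses are boldface, and $S_\kappa$ is the class
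of $\kappa$-Suslin sets. An infinite cardinal $\kappa$ is {\em Suslin}
iff $S_\kappa\neq\bigcup_{\alpha<\kappa}S_\alpha$.

We are concerned with recognizing the Suslin cardinals from the
combinatorics of the ordinals. Jackson, Sargsyan, and Steel \cite{jss}
conjectured that a cardinal below the height of a mouse limit is Suslin
just in case no extender on the sequence of the limit overlaps it. This
describes all Suslin cardinals only if there are enough mice, as there are
under Hod Pair Capturing ($\hpc$). Here we prove a characterization of the
same kind that needs no mice. The measures of $V$ take the place of the
extenders.

\begin{definition}
For $\gamma<\Theta$, $\meas_\gamma$ is the set of ultrafilters on
$\gamma$, including the principal ones. We call them {\em measures}. For
$U\in\meas_\gamma$, $j_U(\xi)$ is the order type of the ultrapower of
$\xi$ by $U$, formed with all functions from $\gamma$ to $\xi$.
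\end{definition}

By a theorem of Kunen, $\meas_\gamma$ is wellorderable, so
$|\meas_\gamma|$ is an aleph. Kunen's analysis of the measures on the
$\omega_n$'s, and Jackson's theory of descriptions, identify this aleph
for $\gamma$ below the supremum of the projective ordinals (see
\cite{jackson}). They do so by classifying the measures, and no such
classification is known at an arbitrary Suslin cardinal. The closest
general result is due to Kechris \cite{coding}. He bounded the complexity
of measures in the codes, and deduced that $|\meas_\gamma|<\Theta$ for
$\gamma$ below the supremum of the Suslin cardinals. Our first theorem
locates $|\meas_\gamma|$ to within one cardinal, for all such $\gamma$.

\begin{theorem}\label{count}
Let $\gamma$ be an uncountable cardinal that is less than some Suslin
cardinal, and let $\lambda$ be the least Suslin cardinal of cofinality
$\omega$ such that $\gamma\le\lambda$; then
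\[
\lambda\le|\meas_\gamma|\le\lambda^+ .
\]
\end{theorem}

The lower bound comes from the Martin--Solovay construction. The new part
is the upper bound.

The arguments of \cite{jss} rest on bounds for ultrapowers. There it is
shown that if $\kappa$ is a limit of Suslin cardinals of uncountable
cofinality, and $U\in\meas_\kappa$, then $j_U(\kappa)$ is less than the
next Suslin cardinal. Theorem \ref{count} gives a bound at every Suslin
cardinal, for the measures on every smaller ordinal, Suslin or not.

\begin{theorem}\label{bound}
Let $\lambda$ be an uncountable Suslin cardinal, $\gamma<\lambda$, and
$U\in\meas_\gamma$; then $j_U(\gamma)<\lambda^{++}$. If
$\cf(\lambda)>\omega$, then $j_U(\gamma)<\lambda^+$.
\end{theorem}

These estimates are good enough to pick out the Suslin cardinals exactly.

\begin{theorem}\label{char}
Let $\lambda$ be an uncountable limit cardinal that is less than or equal
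to some Suslin cardinal. The following are equivalent:
\begin{itemize}
\item[(1)] $\lambda$ is a Suslin cardinal,
\item[(2)] $|\meas_\gamma|\le\lambda^+$ for all $\gamma<\lambda$,
\item[(3)] $j_U(\gamma)<\lambda^{++}$ for all $\gamma<\lambda$ and all
$U\in\meas_\gamma$.
\end{itemize}
\end{theorem}

It is known that a successor cardinal is Suslin iff its predecessor is a
Suslin cardinal of cofinality $\omega$. So Theorem \ref{char} determines
the whole sequence of Suslin cardinals. Its limit points are the cardinals
that are ``strong limits'' for the operation
$\gamma\mapsto|\meas_\gamma|$:

\begin{corollary}\label{limits}
For $\lambda$ as in Theorem \ref{char}, $\lambda$ is a limit of Suslin
cardinals iff $|\meas_\gamma|<\lambda$ for all $\gamma<\lambda$.
\end{corollary}

If every set of reals is Suslin, then \ref{char} and \ref{limits} apply to
all uncountable limit cardinals below $\Theta$. They extend to all such
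cardinals when there is a largest Suslin cardinal too, by Woodin's theorem
that the ultrapowers of that cardinal are cofinal in
$\Theta$.\footnote{For $L(\R)$ this is in \cite{kowo}. The general
statement is quoted in \cite{nairian}, but its proof is unpublished. We do
not use it in the results stated above.}

We fall short of a full answer to one question from \cite{jss}, namely
whether $j_U(\gamma)\le\lambda$ always holds in Theorem \ref{bound}. We
also do not know whether the value $\lambda^+$ can occur in Theorem
\ref{count}.

Section 2 contains the proof of the upper bound, and the results above are
derived from it in Section 3. We use the following standard facts, for
which \cite{jackson} is a general reference.

\begin{itemize}
\item[(A)] Every set of reals has the Baire property, wellordered unions
of meager sets are meager, and wellorderable sets of reals are countable.
Infinite successor cardinals below $\Theta$ have uncountable cofinality.

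\item[(B)] (Kunen) Let $\gamma<\Theta$. Every member of $\meas_\gamma$ is
countably complete, $\meas_\gamma$ is wellorderable, and every countably
complete filter on $\gamma$ extends to a member of $\meas_\gamma$.

\item[(C)] The Suslin cardinals are closed below their supremum. If
$\kappa$ is Suslin, then $S_\kappa$ is nonselfdual, and closed under
$\exists^\R$, countable unions, and countable intersections. If
$\cf(\kappa)=\omega$, the next Suslin cardinal is $\kappa^+$. If
$\cf(\kappa)>\omega$, the next Suslin cardinal, if there is one, has
cofinality $\omega$. (See \cite[\S3]{jackson}.)

\item[(D)] Let $\lambda$ be Suslin of cofinality $\omega$, let $\Gamma$ be
the dual of $S_\lambda$, and let $\Delta=\Gamma\cap S_\lambda$. Then
$\Gamma$ has the scale property, and the lengths of the prewellorders in
$\Delta$ are the ordinals less than $\lambda^+$. Moreover, $\Delta$ is the
least class that contains the open sets and is closed under complements
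and unions of length $\lambda$. (See \cite[\S\S2--3]{jackson}. The last
assertion combines theorems of Suslin and Martin.)

\item[(E)] The successor of a Suslin cardinal is
measurable.\footnote{It is regular by the Kunen--Martin theorem and the
Coding Lemma, and under $\adp$ every uncountable regular cardinal below
$\Theta$ is measurable, by work of Steel and Woodin \cite{hodcore}.}

\item[(F)] (Martin--Woodin \cite{mw}) If $\kappa$ is less than some Suslin
cardinal, then every tree on $\omega\times\kappa$ is weakly homogeneous.
\end{itemize}

\section{Proof of the upper bound in Theorem \ref{count}}

Fix an uncountable Suslin cardinal $\lambda$ of cofinality $\omega$, and
let $\Gamma$ and $\Delta$ be as in (D). We shall show that
$|\meas_\lambda|\le\lambda^+$.

By (C), $\Gamma$ is closed under $\forall^\R$, countable unions, and
countable intersections. It has universal sets because it is nonselfdual,
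and it has the reduction property because it is normed. The proper initial
segments of a $\Gamma$-norm are prewellorders in $\Delta$, so
\begin{equation}\tag{$*$}
\text{every set in $\Gamma$ is the union of a $\lambda^+$-sequence of sets
in $\Delta$.}
\end{equation}

The plan is to divide the codes for subsets of $\lambda$ into $\lambda^+$
pieces, each in $\Delta$, and to count the restrictions of measures to each
piece separately. Such a restriction is a limit in the following sense.

\begin{definition}
Let $\vec D=\langle D_\alpha\mid\alpha<\lambda\rangle$ be a sequence of
sets of reals. A set $B\subseteq\R$ is a {\em limit of $\vec D$} iff for
every countable $\sigma\subseteq\R$ there is an $\alpha<\lambda$ such that
$B\cap\sigma=D_\alpha\cap\sigma$. For $U\in\meas_\lambda$, put
\[
\lim\nolimits_U\vec D=\{x\mid\{\alpha\mid x\in D_\alpha\}\in U\}.
\]
\end{definition}

This is the operation underlying the Martin classes of
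\cite[\S3]{jackson}, and the next lemma is standard in that setting.

\begin{lemma}\label{wo}
The limits of $\vec D$ are precisely the sets $\lim_U\vec D$, for
$U\in\meas_\lambda$. So they form a wellorderable set.
\end{lemma}

\begin{proof}
Each $\lim_U\vec D$ is a limit, by countable completeness. Conversely, let
$B$ be a limit, and put
$I_x=\{\alpha\mid x\in D_\alpha\Leftrightarrow x\in B\}$. Any countably
many of the $I_x$ have a common point. Using countable choice for reals,
the sets that contain a countable intersection of $I_x$'s form a countably
complete filter. By (B) it extends to some $U\in\meas_\lambda$, and then
$B=\lim_U\vec D$.
\end{proof}

To bound the complexity of the limits, we need to diagonalize inside
$\Delta$. The proof of the following lemma is the category uniformization
argument of Kechris \cite{category}.

\begin{lemma}\label{diag}
Let $C\subseteq\R\times\R$ be in $\Delta$, and suppose that each section
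$C_z$ is countable. Then there is an $F\colon\R\to\R$ such that
$F(z)\notin C_z$ for all $z$, and $\{z\mid F(z)(n)=k\}\in\Delta$ for all
$n,k$.
\end{lemma}

\begin{proof}
For $s\in\omega^{<\omega}$, let $N_s$ be the corresponding basic open set.
For $B\subseteq\R\times\R$, let
\[
B^s=\{z\mid B_z\cap N_s\text{ is nonmeager}\}.
\]
We first check that $B\in\Delta$ implies $B^s\in\Delta$ for all $s$. If
$B$ is open, so is $B^s$. By (A), we have
\[
(\neg B)^s=\bigcup_{t\supseteq s}\neg(B^t)
\qquad\text{and}\qquad
\Big(\bigcup_{\alpha<\lambda}B_\alpha\Big)^s
=\bigcup_{\alpha<\lambda}(B_\alpha)^s .
\]
So the class of $B$ such that every $B^s$ is in $\Delta$ contains the open
sets, and is closed under complements and unions of length $\lambda$. By
(D), it includes $\Delta$.

Now let $A=\neg C$, and let $\langle\varphi_i\mid i<\omega\rangle$ be a
$\Gamma$-scale on $A$ whose norms map onto ordinals. Since $A\in\Delta$,
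the prewellorder associated to each $\varphi_i$ is in $\Delta$. Hence the
level sets of $\varphi_i$ are in $\Delta$, and there is a $\xi<\lambda^+$
such that all the $\varphi_i$ map into $\xi$. For
$t=\langle(k_i,\beta_i)\mid i<n\rangle\in(\omega\times\xi)^n$, the set
\[
A(t)=\{(z,y)\in A\mid\forall i<n\,
(y(i)=k_i\wedge\varphi_i(z,y)=\beta_i)\}
\]
is in $\Delta$.

Fix a wellorder of $\omega\times\xi$. Given $z$, we define $t_n(z)$ by
recursion on $n$, so that $A(t_n(z))_z$ is nonmeager. Set
$t_0(z)=\emptyset$; the section $A_z$ is cocountable, hence nonmeager. Set
$t_{n+1}(z)=t_n(z)\conc(k,\beta)$, where $(k,\beta)$ is least such that
$A(t_n(z)\conc(k,\beta))_z$ is nonmeager. There is such a pair by (A). Let
$F(z)(n)=k$.

For each $t$, the set $\{z\mid t_n(z)=t\}$ is obtained from the sets
$A(t')^\emptyset$ by complements and intersections of length at most
$\lambda$. So it is in $\Delta$. Each set $\{z\mid F(z)(n)=k\}$ is a union
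of at most $\lambda$ such sets, and so it too is in $\Delta$.

Finally, fix $z$, and pick $y_n\in A(t_n(z))_z$ for each $n$. The points
$(z,y_n)$ belong to $A$ and converge to $(z,F(z))$, and each $\varphi_i$
is eventually constant along this sequence. Because $\vec\varphi$ is a
scale, $(z,F(z))\in A$.
\end{proof}

Let $c\mapsto g_c$ be the usual coding of Lipschitz functions from $\R$ to
$\R$, in which every real is a code and $(c,x)\mapsto g_c(x)$ is
recursive. The next proof follows Martin's non-uniformization argument, as
used in \cite[\S3]{jss}.

\begin{lemma}\label{wadge}
Suppose that $D_\alpha\in\Delta$ for all $\alpha<\lambda$. Then there is
an $E\in\Delta$ such that every limit of $\vec D$ has the form
$g_c^{-1}[E]$.
\end{lemma}

\begin{proof}
Write $\{e\}^z$ for the $e$-th partial function on $\omega$ that is
recursive in $z$. Put
\[
p_\alpha(z)=\{e\mid\{e\}^z\text{ is total and belongs to }D_\alpha\},
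\]
and
\[
C=\{(z,y)\mid\exists\alpha<\lambda\ (y\le_T p_\alpha(z))\}.
\]
For fixed $\alpha$, the relation $y\le_T p_\alpha(z)$ is in $\Delta$,
because $\Delta$ is a $\sigma$-algebra closed under Borel preimages. Hence
$C\in\Delta$ by (D). For fixed $z$, the set
$\{p_\alpha(z)\mid\alpha<\lambda\}$ is wellorderable, and therefore
countable. So $C_z$ is countable. Let $F$ be given by Lemma \ref{diag},
and let
\[
E=\{\langle n,k\rangle\conc z\mid F(z)(n)=k\}.
\]
Then $E\in\Delta$.

Let $B$ be a limit of $\vec D$, and suppose that $B$ is not of the form
$g_c^{-1}[E]$. By Wadge's lemma, there is a $z$ such that
$\neg E=g_z^{-1}[B]$. Choose $\alpha$ so that $B$ and $D_\alpha$ agree on
all reals recursive in $z$. There is a recursive function $e$ such that
$\{e(n,k)\}^z=g_z(\langle n,k\rangle\conc z)$ for all $n,k$. Then
\[
F(z)(n)=k\iff g_z(\langle n,k\rangle\conc z)\notin B
\iff e(n,k)\notin p_\alpha(z).
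\]
Thus $F(z)\le_T p_\alpha(z)$, contrary to $F(z)\notin C_z$.
\end{proof}

We shall count the limits by means of a form of the Harrington--Shelah
theorem \cite{hs}. Since we need it without choice, we include a proof. It
uses the graph $G_0$ of Kechris, Solecki, and Todorcevic \cite{kst}, and
the derivative argument of Miller \cite{miller}.

\begin{lemma}\label{hslemma}
Let $\sim$ be an equivalence relation on $\R$ that belongs to $\Gamma$,
and whose set of classes is wellorderable. Then $\sim$ has at most
$\lambda$ classes.
\end{lemma}

\begin{proof}
Let $T$ be a tree on $\omega\times\omega\times\lambda$ that projects to
the complement of $\sim$. Fix $s_n\in2^n$, for $n<\omega$, so that every
finite binary sequence is extended by some $s_n$. In this proof we write
concatenation as juxtaposition.

An {\em $n$-configuration} is a pair $(a,b)$ such that $a\colon2^n\to\R$,
and $b$ assigns to each $k<n$ and $t\in2^{n-k-1}$ some
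$b(k,t)\in\lambda^\omega$ with
\[
(a(s_k0t),\,a(s_k1t),\,b(k,t))\in[T].
\]
Restricting all values of $a$ and $b$ to length $n$ yields an
{\em $n$-approximation}. There are at most $\lambda$ approximations in
all. An $(n+1)$-approximation $(a',b')$ {\em extends} an $n$-approximation
$(a,b)$ iff $a(s)\subseteq a'(si)$ and $b(k,t)\subseteq b'(k,ti)$ for all
appropriate $s,k,t$ and all $i<2$. An approximation is {\em realized in}
$Y\subseteq\R$ iff it comes from a configuration $(a,b)$ with
$\ran(a)\subseteq Y$. It is {\em terminal for} $Y$ iff it is realized in
$Y$, but no extension of it is.

\medskip
\noindent
{\em Claim.} Let $p$ be an $n$-approximation that is terminal for $Y$. As
$(a,b)$ ranges over the configurations that realize $p$ in $Y$, the reals
$a(s_n)$ all lie in a single class, which we call $K(p,Y)$.

\medskip
\noindent
{\em Proof.} Suppose that $(a_0,b_0)$ and $(a_1,b_1)$ realize $p$ in $Y$,
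and that $a_0(s_n)\not\sim a_1(s_n)$. Put $a(si)=a_i(s)$, and
$b(k,ti)=b_i(k,t)$ for $k<n$. Let $b(n,\emptyset)$ witness that
$(a_0(s_n),a_1(s_n))\in p[T]$. Then $(a,b)$ is an $(n+1)$-configuration,
and it realizes an extension of $p$ in $Y$. This is a contradiction.
\hfill$\square$

\medskip
Let $Y_0=\R$. Obtain $Y_{\xi+1}$ from $Y_\xi$ by removing the classes
$K(p,Y_\xi)$, for all $p$ that are terminal for $Y_\xi$. Take
intersections at limit stages. If $p$ is terminal for $Y_\xi$, then $p$ is
not realized in $Y_{\xi+1}$. So each approximation is responsible for at
most one removed class, and at most $\lambda$ classes are removed
altogether. The process reaches a set $Y$ for which nothing is terminal,
and it is enough to show that $Y=\emptyset$.

Suppose not. Then the unique $0$-approximation is realized in $Y$. By
repeatedly taking the least extension that is realized in $Y$, we obtain
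$n$-approximations $(a_n,b_n)$, each extending the one before. For
$r\in2^\omega$, set $h(r)=\bigcup_n a_n(r\restriction n)$. For every $k$
and $r$, the sequence $\bigcup_{n>k}b_n(k,r\restriction(n-k-1))$ witnesses
that
\[
h(s_k0r)\not\sim h(s_k1r).
\]
The $h$-preimages of the classes form a wellordered cover of $2^\omega$.
By (A), one of them is comeager in some basic open set, and hence in the
set of extensions of some $s_k$. So for comeager many $r$, that preimage
contains both $s_k0r$ and $s_k1r$. This is a contradiction.
\end{proof}

\begin{lemma}\label{fewlimits}
Suppose that $D_\alpha\in\Delta$ for all $\alpha<\lambda$. Then $\vec D$
has at most $\lambda^+$ limits.
\end{lemma}

\begin{proof}
Let $E$ be as in Lemma \ref{wadge}, and put $B_c=g_c^{-1}[E]$. The
relation $x\in B_c$ is in $\Delta$. Let $L$ be the set of $c$ such that
$B_c$ is a limit of $\vec D$. Regarding a real $z$ as a sequence of reals
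$(z)_n$, we have
\[
c\in L\iff\forall z\ \exists\alpha<\lambda\ \forall n\
\big((z)_n\in B_c\Leftrightarrow(z)_n\in D_\alpha\big).
\]
The relation that follows $\forall z$ is a union of $\lambda$ sets in
$\Delta$, so it is in $\Delta$. Therefore $L\in\Gamma$. By $(*)$, we can
write $L=\bigcup_{\xi<\lambda^+}L_\xi$, with each $L_\xi\in\Delta$.

For $\xi<\lambda^+$, put
\[
c\sim_\xi c'\iff(c,c'\notin L_\xi)\ \text{ or }\
(c,c'\in L_\xi\text{ and }B_c=B_{c'}).
\]
This is an equivalence relation in $\Gamma$, and its classes are
wellorderable by Lemma \ref{wo}. By Lemma \ref{hslemma}, the set
$\mathcal B_\xi=\{B_c\mid c\in L_\xi\}$ has size at most $\lambda$.

Fix a single wellorder of all the limits of $\vec D$. In it, each
$\mathcal B_\xi$ has order type less than $\lambda^+$. Every limit $B$
belongs to some $\mathcal B_\xi$. Sending $B$ to the least such $\xi$,
together with the position of $B$ in $\mathcal B_\xi$, we get an injection
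of the limits into $\lambda^+\times\lambda^+$.
\end{proof}

We can now count the measures. By (D), there is a surjection
$\psi\colon\R\to\lambda$ whose prewellorder is in $\Delta$. For any
$A\subseteq\lambda$, the Coding Lemma \cite[7D.5]{mosch} shows that
$\psi^{-1}[A]$ and $\psi^{-1}[\lambda\setminus A]$ are both in
$S_\lambda$. Hence $\psi^{-1}[A]\in\Delta$.

Let $G^0,G^1\subseteq\R\times\R$ be sets in $\Gamma$ such that every pair
of $\Gamma$ subsets of $\R$ has the form $(G^0_x,G^1_x)$. By reduction,
there are disjoint $H^0,H^1\in\Gamma$ such that $H^i\subseteq G^i$ and
$H^0\cup H^1=G^0\cup G^1$. Put
\[
x\in X\iff\forall u\,\forall v\,\big[\psi(u)=\psi(v)\Rightarrow
(u,v\in H^0_x\ \vee\ u,v\in H^1_x)\big].
\]
Then $X\in\Gamma$. For $x\in X$, the sets $H^0_x$ and $H^1_x$ partition
$\R$, and each is a union of fibers of $\psi$. We let $A_x=\psi[H^1_x]$.
Every $A\subseteq\lambda$ is $A_x$ for some $x\in X$: choose $x$ so that
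$G^1_x=\psi^{-1}[A]$ and $G^0_x=\psi^{-1}[\lambda\setminus A]$.

By $(*)$, write $X=\bigcup_{\eta<\lambda^+}X_\eta$, with each
$X_\eta\in\Delta$. For $\eta<\lambda^+$ and $\alpha<\lambda$, put
\[
D^\eta_\alpha=\{x\in X_\eta\mid\alpha\in A_x\}.
\]
If $u$ is any real such that $\psi(u)=\alpha$, then
\[
D^\eta_\alpha=\{x\in X_\eta\mid(x,u)\in H^1\}
=\{x\in X_\eta\mid(x,u)\notin H^0\}.
\]
So $D^\eta_\alpha\in\Delta$. Moreover, for $U\in\meas_\lambda$ we have
\[
\lim\nolimits_U\vec D^{\,\eta}=\{x\in X_\eta\mid A_x\in U\}.
\]
It follows that $U$ is determined by the sequence
$\langle\lim_U\vec D^{\,\eta}\mid\eta<\lambda^+\rangle$.

Suppose that $|\meas_\lambda|>\lambda^+$. By (B), there is a sequence
$\langle U_\zeta\mid\zeta<\lambda^{++}\rangle$ of distinct measures on
$\lambda$. Since $\lambda^+$ is Suslin, (E) provides a
$\lambda^{++}$-complete nonprincipal ultrafilter $\mu$ on $\lambda^{++}$.
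For each $\eta<\lambda^+$, the function
$\zeta\mapsto\lim_{U_\zeta}\vec D^{\,\eta}$ takes at most $\lambda^+$
values, by Lemma \ref{fewlimits}. So exactly one of its fibers belongs to
$\mu$; call that fiber $Z_\eta$. Then
$\bigcap_{\eta<\lambda^+}Z_\eta\in\mu$, and so this intersection contains
two distinct ordinals $\zeta$ and $\zeta'$. But then
$U_\zeta=U_{\zeta'}$, a contradiction.

Thus $|\meas_\lambda|\le\lambda^+$. For $\gamma\le\lambda$, the measures
on $\gamma$ correspond to the measures on $\lambda$ that contain $\gamma$,
so $|\meas_\gamma|\le\lambda^+$ as well.

\section{Proofs of \ref{count}, \ref{bound}, \ref{char}, and
\ref{limits}}

Two lemmas connect the number of measures with the size of ultrapowers.
The second is known, and is remarked on in \cite[\S1]{jss}.

\begin{lemma}\label{inject}
Let $\omega\le\gamma<\Theta$ and $U\in\meas_\gamma$; then
$|j_U(\gamma)|\le|\meas_\gamma|$.
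\end{lemma}

\begin{proof}
For $f\colon\gamma\to\gamma$, let $U_f$ be the measure on
$\gamma\times\gamma$ obtained by pushing $U$ forward along
$\alpha\mapsto(\alpha,f(\alpha))$. It depends only on $[f]_U$. The graph
of a function $g$ belongs to $U_f$ iff $[g]_U=[f]_U$. So
$[f]_U\mapsto U_f$ is injective, and the lemma follows because
$|\gamma\times\gamma|=|\gamma|$.
\end{proof}

\begin{lemma}\label{ms}
Let $\kappa$ be a Suslin cardinal of uncountable cofinality, and let
$\lambda$ be the next Suslin cardinal; then
$\lambda\le\sup\{j_U(\kappa)\mid U\in\meas_\kappa\}$.
\end{lemma}

\begin{proof}
Let $\theta$ be the supremum, and suppose that $\theta<\lambda$. By (A)
and (C), $\lambda$ is a limit cardinal. So $\kappa<\theta^+<\lambda$, and
$S_{\theta^+}=S_\kappa$.

Let $T$ be a tree on $\omega\times\kappa$. By (F), $T$ is weakly
homogeneous, so its Martin--Solovay tree projects to $\neg p[T]$. For
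$x\notin p[T]$, a branch of that tree over $x$ is given by the ordinals
which the rank function of $T_x$ represents modulo the homogeneity
measures. The rank function maps into some $\xi<\kappa^+$, so each of
these ordinals is less than $j_U(\xi)$ for some $U\in\meas_\kappa$. Since
$|j_U(\xi)|\le|j_U(\kappa)|\le\theta$, they are all less than $\theta^+$.
Hence $\neg p[T]\in S_{\theta^+}=S_\kappa$. So $S_\kappa$ is selfdual,
contrary to (C).
\end{proof}

\bigskip
\noindent
{\em Proof of \ref{count}.}

\medskip
\noindent
It remains to show that $\lambda$ exists and that
$\lambda\le|\meas_\gamma|$. If $\gamma$ is itself Suslin of cofinality
$\omega$, then $\lambda=\gamma$, and the principal measures give the lower
bound.

Otherwise, let $\kappa$ be the largest Suslin cardinal $\le\gamma$, which
exists by (C). If $\cf(\kappa)=\omega$, then $\kappa<\gamma$, and
$\kappa^+$ is a Suslin cardinal $\le\gamma$, which is impossible. So
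$\cf(\kappa)>\omega$. The next Suslin cardinal after $\kappa$ therefore
has cofinality $\omega$, and it is the $\lambda$ of the theorem. It is a
limit cardinal by (A). Lemmas \ref{inject} and \ref{ms} now give
$\lambda\le|\meas_\kappa|\le|\meas_\gamma|$.
\hfill$\square$

\bigskip
\noindent
{\em Proof of \ref{bound}.}

\medskip
\noindent
We may assume that $\gamma$ is infinite. By (C), one of the following
cases applies.
\begin{itemize}
\item[(a)] $\cf(\lambda)=\omega$. Then $|\meas_\gamma|\le\lambda^+$ by
Section 2.
\item[(b)] $\lambda=\kappa^+$, where $\kappa$ is Suslin of cofinality
$\omega$. Then $|\gamma|\le\kappa$, so
$|\meas_\gamma|\le\kappa^+=\lambda$. (If $\kappa=\omega$, every measure on
$\gamma$ is principal.)
\item[(c)] $\lambda$ is a limit of Suslin cardinals. Of any two
consecutive Suslin cardinals, one has cofinality $\omega$. So there is a
Suslin $\kappa$ of cofinality $\omega$ with $\gamma<\kappa<\lambda$, and
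$|\meas_\gamma|\le\kappa^+<\lambda$.
\end{itemize}
In each case Lemma \ref{inject} gives the required bound on
$j_U(\gamma)$.
\hfill$\square$

\bigskip
\noindent
{\em Proof of \ref{char}.}

\medskip
\noindent
Cases (a) and (c) above show that (1) implies (2), and Lemma \ref{inject}
shows that (2) implies (3).

Suppose that (1) fails. By (C), there is a largest Suslin cardinal
$\kappa<\lambda$. Since $\lambda$ is a limit cardinal, $\kappa^+<\lambda$.
So $\kappa^+$ is not Suslin, and hence $\cf(\kappa)>\omega$. Let
$\lambda'$ be the next Suslin cardinal after $\kappa$. Then
$\lambda<\lambda'$, and $\lambda'$ is a limit cardinal, so
$\lambda^{++}<\lambda'$. By Lemma \ref{ms}, there is a $U\in\meas_\kappa$
such that $j_U(\kappa)>\lambda^{++}$. Thus (3) fails.
\hfill$\square$

\bigskip
\noindent
{\em Proof of \ref{limits}.}

\medskip
\noindent
One direction is case (c) above. For the other, suppose that there is a
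largest Suslin cardinal $\kappa<\lambda$. As in the last proof,
$\cf(\kappa)>\omega$. The next Suslin cardinal is at least $\lambda$, so
$|\meas_\kappa|\ge\lambda$ by Theorem \ref{count}.
\hfill$\square$

\end{document}
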